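\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}[theorem]{(Informal) Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{The Price of Accuracy in Adversarially Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

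\begin{document}
\maketitle

Adversarially robust PCA asks for the rank-$r$ projection of least reconstruction error among those whose $q\to2$ operator norm is at most $\kappa$. Awasthi, Chatziafratis, Chen and Vijayaraghavan approximated the squared error within a factor $2+\gamma$ in Frobenius norm and $3+\gamma$ in spectral norm, while increasing $\kappa$ by a factor $O(\gamma^{-1/2})$. We obtain the factor $1+\gamma$ in both norms with no increase in rank, and we determine how much robustness this has to cost. For every $2<q\le\infty$ we prove the following.

\smallskip\noindent\textbullet~For Frobenius error it is enough to increase $\kappa$ by a factor $O_q(\gamma^{-(1/2-1/q)})$. Under the Small-Set Expansion Hypothesis this is optimal up to a power of $\log(1/\gamma)$.

\smallskip\noindent\textbullet~For spectral error a factor $O(\gamma^{-1/2})$ is enough. Under the same hypothesis this is optimal up to an absolute constant. Thus the two objectives have different exponents for every finite $q$.

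\smallskip\noindent\textbullet~When every training point is adversarially perturbed, a robust projection with small spectral error on the clean data can always be found in polynomial time. This answers a question of the same authors.

\section{Introduction}

A projection $\Pi$ maps a perturbation of $\ell_q$ norm $\delta$ to a vector of Euclidean length at most $\delta\norm{\Pi}_{q\to2}$. This operator norm therefore measures how much an adversary can move a low dimensional representation. Awasthi, Chatziafratis, Chen and Vijayaraghavan~\cite{ACCV} introduced the corresponding constrained version of PCA. Given $A\in\R^{n\times m}$, a rank $r\ge1$ and a parameter $\kappa\ge1$, the problem is
\begin{equation}\label{eq:problem}
\OPT=\min\big\{\norm{A-\Pi A}^2:\ \Pi\text{ an orthogonal projection},\ \rank\Pi\le r,\ \norm{\Pi}_{q\to2}\le\kappa\big\},
\end{equation}
with the error measured in Frobenius or spectral norm. For $r=1$ and $q=\infty$ the constraint bounds the $\ell_1$ norm of a unit vector, so \eqref{eq:problem} contains a form of sparse PCA.

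\paragraph{Accuracy versus robustness.}
A \emph{$(\gamma,\beta)$-algorithm} is a polynomial time algorithm that always returns a projection $\hPi$ with
\[
\rank\hPi\le r,\qquad \norm{A-\hPi A}^2\le(1+\gamma)\OPT,\qquad \norm{\hPi}_{q\to2}\le\beta\kappa .
\]
The main theorem of \cite{ACCV} gives such algorithms only for $\gamma>1$ in Frobenius norm and $\gamma>2$ in spectral norm. To reach an error factor close to one, it raises the rank to $r(1+O(1/\gamma))$ and takes $\beta=O(\gamma^{-1/2})$. That paper proves hardness only for exact optimization, and asks for hardness of approximation. We study how the best possible $\beta$ grows as $\gamma\to0$.

\paragraph{Training-time robustness.}
In a second version of the problem we see only a matrix $\tA$ whose columns satisfy $\norm{\tA_j-A_j}_q\le\delta$, and we still want small error on $A$. For spectral error, the efficient algorithm of \cite{ACCV} may stop and report that the data was poisoned. Whether an efficient algorithm can always return a good projection was left open.

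\section{Our Results}

Throughout, $2<q\le\infty$ and $s=\frac12-\frac1q$. The table summarizes the results for small $\gamma$.

\begin{center}
\begin{tabular}{lccc}
\toprule
Objective & Rank & Factor in squared error & Factor $\beta$ in robustness\\
\midrule
Frobenius, \cite{ACCV} & $r$ & $2+\gamma$ & $O(\gamma^{-1/2})$\\
Spectral, \cite{ACCV} & $r$ & $3+\gamma$ & $O(\gamma^{-1/2})$\\
Both, \cite{ACCV} & $O(r/\gamma)$ & $1+\gamma$ & $O(\gamma^{-1/2})$\\
\midrule
Frobenius, algorithm & $r$ & $1+\gamma$ & $O_q(\gamma^{-s})$\\
Frobenius, hardness & $r$ & $1+\gamma$ & $\gamma^{-s}/\log^{O(1)}(1/\gamma)$\\
Spectral, algorithm & $r$ & $1+\gamma$ & $O(\gamma^{-1/2})$\\
Spectral, hardness & $r$ & $1+\gamma$ & $\Omega(\gamma^{-1/2})$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Algorithmic Guarantees}

\begin{itheorem}\label{ithm:alg}
For every $\gamma\in(0,1]$ there is a $(\gamma,O_q(\gamma^{-s}))$-algorithm for Frobenius error and a $(\gamma,O(\gamma^{-1/2}))$-algorithm for spectral error.
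\end{itheorem}

The formal statements are Theorems~\ref{thm:threshold} and~\ref{thm:frob}. The spectral bound, and the Frobenius bound for $q=\infty$, come from a short new analysis of the relaxations in \cite{ACCV}. The Frobenius bound for finite $q$ uses a different algorithm.

\subsection{Computational Lower Bounds}

\begin{itheorem}\label{ithm:hard}
Assume the Small-Set Expansion Hypothesis (SSEH) and $\mathrm{P}\ne\mathrm{NP}$, and let $\gamma$ be a small constant. Then every $(\gamma,\beta)$-algorithm has $\beta\ge\gamma^{-s}/\log^{O(1)}(1/\gamma)$ for Frobenius error, and $\beta=\Omega(\gamma^{-1/2})$ for spectral error.
\end{itheorem}

See Theorems~\ref{thm:hardfrob} and~\ref{thm:hardspec}. Both exponents in Theorem~\ref{ithm:alg} are therefore optimal, and no constant relaxation of $\kappa$ permits an approximation scheme. We do not close the polylogarithmic gap for Frobenius error, and we do not know how to base the lower bounds on $\mathrm{P}\neq\mathrm{NP}$ alone.

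\subsection{Perturbations of the Training Data}

\begin{itheorem}\label{ithm:train}
Let $\Delta=\delta\kappa\sqrt m$. Given $\tA$, a polynomial time algorithm always finds a projection of rank at most $r$ with $\norm{\hPi}_{q\to2}=O(\kappa)$ and squared spectral error $\norm{A-\hPi A}^2\le4\,\OPT+O(\Delta\norm A+\Delta^2)$.
\end{itheorem}

Theorem~\ref{thm:train} gives the formal statement, with any constant above $3$ in place of $4$.

\subsection{Proof Sketches and Technical Overview}

\paragraph{Beyond the exponent $1/2$.}
Write $M=AA^\top$. The relaxation of \cite{ACCV} replaces $\Pi$ by a matrix $0\preceq X\preceq I$ with $\tr X\le r$ and $X\preceq D$, where $D$ is a small diagonal matrix. Its eigenvalues above $\gamma$ have to be kept, and raising them to $1$ costs a factor $\gamma^{-1/2}$. To do better we use the fact that a true solution has low rank. If $Z\preceq D$ has rank $k$, then
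\begin{equation}\label{eq:renyi}
\tr\big(D^{-1/2}ZD^{-1/2}\big)^{q/2}\le k .
\end{equation}
After a change of variables, the left side is the trace functional of the sandwiched R\'enyi divergence, which is jointly convex. For any $Z$ satisfying \eqref{eq:renyi}, H\"older's inequality shows that a part $Z'$ of rank $k/\gamma$ has $\tr(D^{-1}Z')\le k\gamma^{-2s}$. If this cost is spread evenly over $k$ vectors, each loses only $\gamma^{-s}$ in robustness.

Imposing \eqref{eq:renyi} once with $k=r$ is not enough for this rounding. Most of the $r$ vectors may be committed to very important directions, and then they cannot share the cost. We therefore fix the large eigenspace $P$ of the current $X$, split the unknown optimum according to its principal angles with $P$, and impose \eqref{eq:renyi} at each scale of angle. This gives either a good projection or an inequality that separates $X$ from the optimum, which is what the Ellipsoid method needs.

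\paragraph{Lower bounds.}
From a graph we build a subspace $U$. If the graph has a non-expanding set of volume $1/Q$, then about a $1/Q$ fraction of the dimensions of $U$ correlate with a $1/Q$ fraction of the coordinates. Otherwise no robust subspace of that dimension correlates with $U$. Taking $M$ to be the projection onto $U$ and $Q\approx1/\gamma$ gives the Frobenius bound. For spectral error we add dense directions that every good solution must touch. The optimum needs only a component of length $O(\sqrt\gamma)$ along them, provided the rest of each vector lies near $U$. An algorithm that cannot find the sparse part of $U$ needs a component of constant length.

\paragraph{Training-time perturbations.}
Up to small errors, every matrix $B$ consistent with $\tA$ gives an upper estimate $B^\top B+\OPT\cdot I$ of $A^\top A$. Every robust $X$ gives a lower estimate $\tA^\top X\tA$. Minimizing the gap between the two is a convex problem in $(B,X)$.

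\subsection{Related Work}

The closest work is \cite{ACCV}, from which we take the basic relaxation and the use of monotonicity of the $q\to q^*$ norm. Later papers give heuristics for the problem \cite{AJRV} and guarantees in Gaussian models \cite{ACV,DKNS}. We know of no earlier improvement of its worst-case bounds. Chan, Papailiopoulos and Rubinstein \cite{CPR} proved SSEH-hardness for the maximization version of sparse PCA, and \cite{ACCV} deduced hardness of exact optimization from it.

Several of our tools are known. Lemma~\ref{lem:SR} is due to Sou and Rantzer \cite{SR}; see also \cite{KW}. The convexity of \eqref{eq:renyi} is a theorem of Frank and Lieb \cite{FL}. Rounding inside the Ellipsoid method goes back to Carr et al.\ \cite{CFLP}. Grouping vectors with random signs to reduce rank appears in \cite{DTV}, and merging two solutions to meet a cardinality bound appears in \cite{JV}. Our reductions start from a theorem of Raghavendra, Steurer and Tulsiani \cite{RST}. Random walks were used to amplify small-set expansion in \cite{RSch}.

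\begin{thebibliography}{99}\small
\bibitem{ABI} N. Alon, L. Babai and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms} 7, 1986.
\bibitem{ACCV} P. Awasthi, V. Chatziafratis, X. Chen and A. Vijayaraghavan. Adversarially robust low dimensional representations. arXiv:1911.13268.
\bibitem{ACV} P. Awasthi, X. Chen and A. Vijayaraghavan. Estimating principal components under adversarial perturbations. arXiv:2006.00602.
\bibitem{AJRV} P. Awasthi, H. Jain, A. S. Rawat and A. Vijayaraghavan. Adversarial robustness via robust low rank representations. arXiv:2007.06555.
\bibitem{CFLP} R. Carr, L. Fleischer, V. Leung and C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
\bibitem{CPR} S. O. Chan, D. Papailiopoulos and A. Rubinstein. On the worst-case approximability of sparse PCA. arXiv:1507.05950.
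\bibitem{DTV} A. Deshpande, M. Tulsiani and N. Vishnoi. Algorithms and hardness for subspace approximation. SODA 2011.
\bibitem{DKNS} T. d'Orsi, P. Kothari, G. Novikov and D. Steurer. Sparse PCA: algorithms, adversarial perturbations and certificates. arXiv:2011.06585.
\bibitem{FL} R. Frank and E. Lieb. Monotonicity of a relative R\'enyi entropy. \emph{J. Math. Phys.} 54, 2013. arXiv:1306.5358.
\bibitem{JV} K. Jain and V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM} 48, 2001.
\bibitem{KW} P. Kacham and D. Woodruff. Reduced-rank regression with operator norm error. arXiv:2011.04564.
\bibitem{Nes} Y. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. \emph{Optim. Methods Softw.} 9, 1998.
\bibitem{RSch} P. Raghavendra and T. Schramm. Gap amplification for small-set expansion via random walks. APPROX 2014.
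\bibitem{RS} P. Raghavendra and D. Steurer. Graph expansion and the unique games conjecture. STOC 2010.
\bibitem{RST} P. Raghavendra, D. Steurer and M. Tulsiani. Reductions between expansion problems. CCC 2012. arXiv:1011.2586.
\bibitem{SR} K. C. Sou and A. Rantzer. On generalized matrix approximation problem in the spectral norm. \emph{Linear Algebra Appl.} 436, 2012.
\end{thebibliography}

\appendix

\section{Notation and Preliminaries}

Let $q^*$ be the exponent dual to $q$, and put $p=1/(2s)$ and $\alpha=q/2$. Then $1/p+1/\alpha=1$. From now on $\norm\cdot$ is the Euclidean or spectral norm, $\ip{X,Y}=\tr(X^\top Y)$, and $M=AA^\top$. Projections are orthogonal, and $P^\perp=I-P$. A projection is \emph{feasible} if it satisfies the constraints of \eqref{eq:problem}. For diagonal $D$, $\norm D_p$ is the $\ell_p$ norm of the diagonal.

\paragraph{Robustness of a matrix.}
For $Y\succeq0$ let
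\[
R(Y)=\max_{\norm y_q\le1}\sqrt{y^\top Yy}.
\]
This is monotone in $Y$, and $R(Y+Y')^2\le R(Y)^2+R(Y')^2$. We have $R(JJ^\top)=\norm J_{2\to q^*}$, and $R(\Pi)=\norm\Pi_{q\to2}$ for a projection. If $Y\preceq I$ is supported on $k$ coordinates, then $R(Y)\le k^s$.

\begin{fact}[\cite{Nes}; see {\cite[Appendix B.1]{ACCV}}]\label{fact:groth}
There is a constant $C_G=C_G(q)\in[1,\pi/2]$ such that every $Y\succeq0$ satisfies
\[
R(Y)^2\le\min\{\norm D_p: D\text{ diagonal},\ Y\preceq D\}\le C_G\,R(Y)^2 .
\]
\end{fact}

Hence every feasible projection belongs to the convex set
\[
\X=\{X:\ 0\preceq X\preceq I,\ \ \tr X\le r,\ \ X\preceq D\text{ for some diagonal $D$ with }\norm D_p\le C_G\kappa^2\},
\]
which has a polynomial time separation oracle \cite{ACCV}. If a projection satisfies $\Pi\preceq D$, then $D$ has at least $\rank\Pi$ entries that are at least $1$. So in our algorithms we may decrease $r$ and assume
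\begin{equation}\label{eq:rank}
r\le n,\qquad r^s\le\sqrt{C_G}\,\kappa .
\end{equation}

\begin{fact}[{\cite[Proposition 3]{FL}}]\label{fact:FL}
For $1<\alpha<\infty$, the map $(Z,\Sigma)\mapsto\tr\big(\Sigma^{\frac{1-\alpha}{2\alpha}}Z\,\Sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha$ is jointly convex on pairs $Z\succeq0$, $\Sigma\succ0$.
\end{fact}

If $\Sigma=\diag(x)$ and $D=\diag(x_i^{1/p})$, this map is the left side of \eqref{eq:renyi}.

\paragraph{Thresholding.}
Let $X\in\X$ and $\gamma>0$, and let $P$ project onto the eigenvectors of $X$ with eigenvalue above $\gamma/(1+\gamma)$. Comparing eigenvalues gives $P\preceq(1+1/\gamma)X$ and
\begin{equation}\label{eq:threshold}
R(P)\le\sqrt{C_G(1+1/\gamma)}\,\kappa,\qquad P^\perp\preceq I-PXP\preceq(1+\gamma)(I-X).
\end{equation}

\paragraph{Precision.}
As in \cite{ACCV}, we treat convex programs and eigendecompositions as exact. All error guarantees are understood up to an additive $\eps\norm A_F^2$, with running time polynomial in the input size and $\log(1/\eps)$. A random object is \emph{explicit} if its whole distribution can be listed in polynomial time.

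\section{Worst-case Approximation Guarantees}

\subsection{Both Objectives with No Loss in Rank}

\begin{theorem}\label{thm:threshold}
For every $\gamma>0$, and for both Frobenius and spectral error, there is a $(\gamma,\beta)$-algorithm with $\beta=\sqrt{C_G(1+1/\gamma)}$.
\end{theorem}

The spectral case uses the following result of \cite{SR}. We include a proof.

\begin{lemma}\label{lem:SR}
Let $P$ be a projection and let $\lambda>\max\{\norm{P^\perp A}^2,\sigma_{r+1}(A)^2\}$. In polynomial time one can find a projection $\Pi\preceq P$ of rank at most $r$ with $\norm{\Pi^\perp A}^2\le\lambda$.
\end{lemma}

\begin{proof}
Write $H=M-\lambda I$ in blocks according to the ranges of $P$ and $P^\perp$. Then $H_{22}\prec0$, and $H$ has at most $r$ positive eigenvalues. By additivity of inertia, the same holds for the Schur complement $S=H_{11}-H_{12}H_{22}^{-1}H_{21}$. Let $\Pi$ project onto the positive eigenspace of $S$. If $\Pi x=0$ and $x=(x_1,x_2)$, then $x^\top Hx\le x_1^\top Sx_1\le0$.
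\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For Frobenius error, minimize $\ip{I-X,M}$ over $\X$ and take $P$ as in \eqref{eq:threshold}. Let $\hPi\preceq P$ project onto the top $\min\{r,\rank P\}$ eigenvectors of $PMP$. Since $0\preceq PXP\preceq P$ and $\tr(PXP)\le r$, we have $\ip{\hPi,M}\ge\ip{PXP,M}$. By \eqref{eq:threshold},
\[
\ip{I-\hPi,M}\le(1+\gamma)\ip{I-X,M}\le(1+\gamma)\OPT.
\]

For spectral error, minimize $\norm{A^\top(I-X)A}$ over $\X$. Then \eqref{eq:threshold} gives $\norm{P^\perp A}^2\le(1+\gamma)\OPT$. Also $\sigma_{r+1}(A)^2\le\OPT$. Apply Lemma~\ref{lem:SR} with $\lambda$ arbitrarily close to the maximum in its statement. In both cases $R(\hPi)\le R(P)$.
\end{proof}

\subsection{The Optimal Exponent for Frobenius Error}

\begin{theorem}\label{thm:frob}
For every $q\in(2,\infty]$ there is a constant $C_q$ such that, for every $\gamma\in(0,1]$, Frobenius error has a $(\gamma,C_q\gamma^{-s})$-algorithm.
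\end{theorem}

Theorem~\ref{thm:threshold} covers $q=\infty$, so assume that $q$ is finite. The main step is the next proposition. For a projection $P$, write $M_P=PMP+P^\perp MP^\perp$.

\begin{proposition}\label{prop:extend}
Let $\gamma\in(0,1)$, and let $P$ be a projection with $P\preceq64X$ for some $X\in\X$. In polynomial time one can find a projection $\hPi$ with $\rank\hPi\le r$ and $R(\hPi)=O_q(\gamma^{-s}\kappa)$, and a matrix $\Lambda=P^\perp\Lambda P^\perp\succeq0$ with $\tr\Lambda\le128\tr M$, such that every feasible $\Pi^*$ satisfies
\begin{equation}\label{eq:extend}
\ip{\Pi^*,M_P}\le\ip{\hPi,M}+2\gamma\tr(P^\perp M)+\ip{\Lambda,\Pi^*-\tfrac1{64}I}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:frob}, assuming Proposition~\ref{prop:extend}]
Normalize $\tr M=1$, put $e(X)=\ip{I-X,M}$, and let $\Pi^*$ be optimal. Run the Ellipsoid method on symmetric matrices, starting from a ball that contains $\X$. If the current center $X$ is outside $\X$, use the separation oracle for $\X$. Otherwise let $P$ project onto the eigenvectors of $X$ with eigenvalue above $1/64$. Apply Proposition~\ref{prop:extend} and record $\hPi$.

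Since $X$ commutes with $P$, we have $\ip{X,M_P}=\ip{X,M}$. The choice of threshold gives $\ip{\Lambda,X-\frac1{64}I}\le0$ and $\tr(P^\perp M)\le2e(X)$. So \eqref{eq:extend} yields
\[
\ip{\Pi^*-X,\ M_P-\Lambda}\le(1+4\gamma)e(X)-e(\hPi).
\]
If the right side is below $-\eps$, put $C=M_P-\Lambda$. Otherwise put $C=-M$. Continue with the halfspace $\{Y:\ip{Y-X,C}\le0\}$.

Suppose that no recorded projection has $e(\hPi)\le(1+4\gamma)(\OPT+\eps)+\eps$. Whenever we choose $C=-M$, we then have $e(X)>\OPT+\eps$. So in both cases $\ip{\Pi^*-X,C}<-\eps$ and $\norm C_F\le129$. Thus no step removes a point of $(1-\rho)\Pi^*+\rho\X$, where $\rho=\eps/(129\sqrt n)$. The set $\X$ contains $\{Y:0\preceq Y\preceq I/n\}$, and hence a ball of radius $1/(2n)$. The volume argument now gives a contradiction after $\mathrm{poly}(n,\log(1/\eps))$ steps. Return the best recorded projection, and rescale $\gamma$ by $1/4$.
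\end{proof}

\paragraph{Three rounding lemmas.}
The first two lemmas show that it is enough to find a random matrix $0\preceq Y\preceq I$ with the right rank and value on average.

\begin{lemma}[Completion]\label{lem:complete}
Given $0\preceq Y\preceq I$ of rank $h$, one can find a projection $\Pi$ of rank $h$ with $\ip{\Pi,M}\ge\ip{Y,M}$ and $R(\Pi)\le R(Y)+(2h)^s$.
\end{lemma}

\begin{proof}
If $2h>n$, project onto the range of $Y$. Otherwise write $Y=\sum_{i\le h}\nu_if_if_i^\top$ with orthonormal $f_i$. Choose orthonormal $z_1,\dots,z_h$ that are orthogonal to all $f_i$ and supported on the first $2h$ coordinates. Let $\Pi_\pm$ project onto the span of the orthonormal vectors $\sqrt{\nu_i}f_i\pm\sqrt{1-\nu_i}z_i$. The triangle inequality for $\norm\cdot_{2\to q^*}$ bounds $R(\Pi_\pm)$ as claimed. Since $\frac12(\Pi_++\Pi_-)\succeq Y$, one of the two has the required value.
\end{proof}

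\begin{lemma}[Mixing]\label{lem:mix}
Let $\Pi$ be an explicit random projection with $\E\rank\Pi\le r$ and $R(\Pi)\le\rho$ always. One can find a projection $\hPi$ with $\rank\hPi\le r$, $\ip{\hPi,M}\ge\E\ip{\Pi,M}$ and $R(\hPi)\le\sqrt2\rho$.
\end{lemma}

\begin{proof}
Maximize the expected value over distributions on the given support that have expected rank at most $r$. A basic optimal solution of this linear program uses at most two projections $\Pi_1,\Pi_2$. By Jordan's lemma, $\R^n$ is an orthogonal sum of blocks that are invariant under both, and on each block both have rank at most one.

For each block $b$, take $z_b$ times the restriction of $\Pi_1$ plus $1-z_b$ times that of $\Pi_2$, where $z_b\in[0,1]$. The value of the resulting matrix is affine in $z$. Requiring its trace to be at most $r$ is a single inequality with coefficients in $\{0,\pm1\}$ and an integer right side, so the feasible polytope has integral vertices. The mixture above corresponds to a feasible $z$. An optimal vertex therefore gives a projection $\hPi\preceq\Pi_1+\Pi_2$ with the required rank and value.
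\end{proof}

The exponent $s$ enters through the third lemma.

\begin{lemma}[Grouping]\label{lem:group}
Let $D\succ0$, $c\ge1$, $k>0$, $0<\tau\le\eta$ and $\theta_0>0$. Suppose that
\[
0\preceq Z\preceq\tau I,\qquad Z\preceq D,\qquad\tr Z\le\eta k,\qquad\tr(D^{-1/2}ZD^{-1/2})^\alpha\le ck.
\]
Let $Z'$ be the part of $Z$ with eigenvalues above $\theta_0$. Put $\mu=\tr Z'/k$ and $g=\lceil k\rceil$. There is an explicit random matrix $W=[w_1,\dots,w_g]$, with columns in the range of $Z$, such that
\begin{enumerate}
\item[(a)] $\E\,w_jw_j^\top=Z'/k$ for every $j$;
\item[(b)] $(\mu/2-2\tau)I\preceq W^\top W\preceq(2\mu+4\tau)I$ always;
\item[(c)] $\norm{D^{-1/2}W}\le\dfrac{2\sqrt c}{1-2^{-s}}\,(\eta/\theta_0)^s$ always.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in\{\tau,\tau/2,\tau/4,\dots\}$ with $\theta>\theta_0$, let $Z_\theta$ be the part of $Z'$ with eigenvalues in $(\theta/2,\theta]$. Its rank $n_\theta$ is at most $2\eta k/\theta$. Diagonalizing $D^{-1/2}Z_\theta D^{-1/2}$, write $Z_\theta=\sum_{i\le n_\theta}b_ib_i^\top$, where the vectors $D^{-1/2}b_i$ are orthogonal with squared lengths $\phi_1\ge\phi_2\ge\cdots$. Since $Z_\theta\preceq Z$, we have $\phi_1\le1$ and $\sum\phi_i^\alpha\le ck$. H\"older's inequality gives
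\begin{equation}\label{eq:holder}
\sum_i\phi_i\le(ck)^{1/\alpha}n_\theta^{1/p}\le2ck\,(\eta/\theta)^{2s}.
\end{equation}

Choose a uniform shift $\sigma$ modulo $g$. Independently, give the vectors $b_i$ from all classes pairwise independent unbiased signs, using a sample space of size $O(n)$. Form $W_\theta$ by adding each signed vector $b_i$ to column $i+\sigma\bmod g$, and put $W=\sqrt{g/k}\sum_\theta W_\theta$. This gives (a).

Let $\chi=0$ if $g=1$, and $\chi=1$ otherwise. Then $\chi g/k\le2$. Each column of $W_\theta$ receives between $n_\theta/g-\chi$ and $n_\theta/g+\chi$ vectors. The Gram matrix of the $b_i$ lies between $\frac\theta2I$ and $\theta I$. Hence
\[
\tfrac\theta2(n_\theta/g-\chi)I\preceq W_\theta^\top W_\theta\preceq\theta(n_\theta/g+\chi)I .
\]
Different classes have orthogonal ranges, so $W^\top W=(g/k)\sum_\theta W_\theta^\top W_\theta$. Now (b) follows from $\tr Z_\theta\le\theta n_\theta\le2\tr Z_\theta$ and $\sum\theta\le2\tau$.

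The columns of $D^{-1/2}W_\theta$ are orthogonal. The $\phi_i$ are sorted and assigned cyclically, so each column has squared length at most $\chi\phi_1+g^{-1}\sum_i\phi_i$. By \eqref{eq:holder},
\[
(g/k)\norm{D^{-1/2}W_\theta}^2\le2+2c(\eta/\theta)^{2s}\le4c(\eta/\theta)^{2s}.
\]
Taking square roots and summing over $\theta>\theta_0$ gives (c).
\end{proof}

\paragraph{The convex program.}
Fix $P$ as in Proposition~\ref{prop:extend}. Let $a_1\le\dots\le a_r$ be the $r$ largest eigenvalues of $PMP$, with orthonormal eigenvectors $u_j$ in the range of $P$. If $\rank P<r$, take $a_j=0$ and $u_j=0$ for the first $r-\rank P$ indices. Let $\Phi$ be the piecewise linear function on $[0,r]$ with $\Phi(j)=a_1+\dots+a_j$ at integers. It is convex and nondecreasing. Set
\[
c=32^p,\qquad\eta_\ell=c^{-\ell},\qquad L=\lceil\log_c(1/\gamma)\rceil,\qquad K=210\kappa^2 .
\]
The variables are $x\in\R^n$ and symmetric matrices $Z_0,\dots,Z_L$ with ranges in that of $P^\perp$. Abbreviate $D=\diag(x_i^{1/p})$ and $k_\ell=\tr Z_\ell/\eta_\ell$. The program maximizes
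\[
F=\Phi(r)-\Phi(k_0)-\sum_{\ell=1}^L\eta_\ell\big(\Phi(k_0+k_\ell)-\Phi(k_0)\big)+\sum_{\ell=0}^L\ip{Z_\ell,M}
\]
subject to
\begin{align}
&x_i\ge1/n,\qquad\textstyle\sum_ix_i\le K^p,\qquad k_0+k_\ell\le r &&(1\le\ell\le L),\label{cp:1}\\
&0\preceq Z_\ell\preceq\eta_\ell I,\qquad Z_\ell\preceq D,\qquad\tr(D^{-1/2}Z_\ell D^{-1/2})^\alpha\le ck_\ell &&(0\le\ell\le L),\label{cp:2}\\
&Z_0\preceq\tfrac1{64}P^\perp.\label{cp:3}
\end{align}
The objective is concave because $\sum_{\ell\ge1}\eta_\ell\le1$. The constraints are convex by Fact~\ref{fact:FL} and the concavity of $x_i^{1/p}$. Since $\alpha>1$, they hold strictly when each $Z_\ell$ is a small enough multiple of $P^\perp$ and $x_i=2/n$. The program can therefore be solved by the Ellipsoid method. Let $F^*$ be its value.

Strong duality for \eqref{cp:3} gives a multiplier $\Lambda=P^\perp\Lambda P^\perp\succeq0$ such that
\begin{equation}\label{eq:dual}
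F\le F^*+\ip{\Lambda,Z_0-\tfrac1{64}I}\qquad\text{at every point satisfying \eqref{cp:1} and \eqref{cp:2}.}
\end{equation}
Taking all $Z_\ell=0$ shows that $\tr\Lambda/64\le F^*-\Phi(r)\le2\tr M$. We compute $\Lambda$ by minimizing the Lagrangian dual function over this bounded set.

\begin{lemma}[The program bounds the optimum]\label{lem:upper}
Every feasible $\Pi^*$ satisfies $\ip{\Pi^*,M_P}\le F^*+\gamma\tr(P^\perp M)+\ip{\Lambda,\Pi^*-\frac1{64}I}$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis of the range of $\Pi^*$ that diagonalizes the quadratic form of $P^\perp$. Pad it with zero vectors to get $v_1,\dots,v_r$, ordered so that $\mu_j=\norm{P^\perp v_j}^2$ is nonincreasing. The vectors $P^\perp v_j$ are mutually orthogonal. So are the vectors $Pv_j$, whose squared lengths are at most $1-\mu_j$. Von Neumann's trace inequality gives
\begin{equation}\label{eq:heads}
\ip{\Pi^*,PMP}\le\sum_j(1-\mu_j)a_j=\Phi(r)-\sum_j\mu_ja_j .
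\end{equation}

Say that $j$ has level $\ell$ if $\mu_j\in(\eta_{\ell+1},\eta_\ell]$. Let $n_\ell$ count these indices, and let $Z_\ell$ be the sum of $(P^\perp v_j)(P^\perp v_j)^\top$ over them. Then $Z_\ell\preceq\eta_\ell I$ and $k_\ell\le n_\ell\le ck_\ell$. Each $Z_\ell$ also satisfies
\[
Z_\ell\preceq P^\perp\Pi^*P^\perp\preceq2\Pi^*+2P\Pi^*P\preceq2\Pi^*+128X .
\]
The last matrix is dominated by a diagonal matrix of $\ell_p$ norm at most $130C_G\kappa^2$. Add $n^{-1/p}I$ to obtain $D$, which has $\norm D_p\le K$. The matrix $D^{-1/2}Z_\ell D^{-1/2}$ has $n_\ell$ nonzero eigenvalues, all at most $1$. Thus \eqref{cp:1} and \eqref{cp:2} hold.

Level $0$ consists of the first $n_0$ indices. Its weights $\mu_j\le1$ sum to $k_0$, so it contributes at least $\Phi(k_0)$ to $\sum\mu_ja_j$. At level $\ell\ge1$, the weights $\mu_j/\eta_\ell\le1$ sum to $k_\ell$ and lie on indices beyond $n_0$. This level contributes at least
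\[
\eta_\ell\big(\Phi(n_0+k_\ell)-\Phi(n_0)\big)\ge\eta_\ell\big(\Phi(k_0+k_\ell)-\Phi(k_0)\big).
\]
All remaining indices have $\mu_j\le\gamma$, so $P^\perp\Pi^*P^\perp\preceq\sum_{\ell\le L}Z_\ell+\gamma P^\perp$. Together with \eqref{eq:heads}, this gives $\ip{\Pi^*,M_P}\le F+\gamma\tr(P^\perp M)$. Apply \eqref{eq:dual} and use $Z_0\preceq P^\perp\Pi^*P^\perp$.
\end{proof}

\begin{lemma}[The program can be rounded]\label{lem:round}
One can find a projection $\hPi$ with $\rank\hPi\le r$, $R(\hPi)=O_q(\gamma^{-s}\kappa)$ and $\ip{\hPi,M}\ge F^*-\gamma\tr(P^\perp M)$.
\end{lemma}

\begin{proof}
Take an optimal solution of the program. Put $\omega_\ell=2^{-\ell-1}$, and let $Z'_\ell$ be the part of $Z_\ell$ with eigenvalues above $\omega_\ell\gamma$. Then
\begin{equation}\label{eq:trunc}
\sum_\ell\ip{Z_\ell-Z'_\ell,M}\le\gamma\tr(P^\perp M).
\end{equation}
Draw $z$ uniformly from $[0,1)$. Put $g_0=\lfloor k_0+z\rfloor$, and $g_\ell=\lfloor k_0+k_\ell+z\rfloor\le r$ for $\ell\ge1$. Note that $\E\Phi(\lfloor k+z\rfloor)=\Phi(k)$ for all $k\in[0,r]$. Let $U$ have columns $u_j$ for $g_0<j\le r$. Then
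\[
UU^\top\preceq P,\qquad \E\rank U\le r-k_0,\qquad\E\ip{UU^\top,M}=\Phi(r)-\Phi(k_0).
\]
We define a random matrix $Y$. Independently of $z$, choose case $\ell\in\{0,\dots,L\}$ with probability $\omega_\ell$. With the remaining probability, or if the chosen case has $Z_\ell=0$, let $Y=UU^\top$. Expectations within a case are conditional on that case.

\smallskip\noindent\emph{Case $0$: add new vectors.}
Apply Lemma~\ref{lem:group} to $Z_0$ with $\eta=1/8$, $\tau=1/64$, $k=8k_0$ and $\theta_0=\gamma/2$. Let $\nu_1,\dots,\nu_g$ be the eigenvalues of $2W^\top W$, and write $2WW^\top=\sum\nu_if_if_i^\top$ with orthonormal $f_i$, omitting zero terms. Put $\bar\nu_i=\nu_i+2(\frac18-\mu)$. Since $\mu\le1/8$, part (b) gives
\[
\max\{\nu_i,1/16\}\le\bar\nu_i\le1.
\]
Select $i$ with probability $(k/g)\bar\nu_i$, using one common uniform threshold. Let $Y_0$ be the sum of $(\nu_i/\bar\nu_i)f_if_i^\top$ over the selected $i$, and put $Y=UU^\top+Y_0$. Then $Y_0\preceq P^\perp$, so $Y\preceq I$. Part (a) gives
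\[
\E Y_0=2Z_0',\qquad\E\rank Y_0\le2\tr Z_0'+2k(\tfrac18-\mu)=2k_0 .
\]
Also $Y_0\preceq32WW^\top$ and $R(WW^\top)\le\sqrt K\norm{D^{-1/2}W}$. By part (c), $R(Y)=O_q(\gamma^{-s}\kappa)$.

\smallskip\noindent\emph{Case $\ell\ge1$: tilt existing vectors.}
Apply Lemma~\ref{lem:group} to $Z_\ell$ with $\eta=\tau=\eta_\ell$, $k=k_\ell$ and $\theta_0=\omega_\ell\gamma$. Note that $g_\ell-g_0\le\lceil k_\ell\rceil$ and $\E(g_\ell-g_0)=k_\ell$. Let $T$ have the same shape as $U$, with column $T_j=\omega_\ell^{-1/2}w_{j-g_0}$ for $g_0<j\le g_\ell$ and zero columns elsewhere. By part (b), $\norm T^2\le6\eta_\ell/\omega_\ell\le1$. With a uniform sign, put
\[
J=U(I-T^\top T)^{1/2}\pm T,\qquad Y=JJ^\top .
\]
Since $U^\top T=0$ and $U^\top U\preceq I$, we have $Y\preceq I$. Also $\rank Y\le r-g_0$. The matrix $U^\top MU$ is diagonal with entries $a_j$, so averaging $\ip{Y,M}$ over the sign gives
\[
\ip{UU^\top,M}-\sum_ja_j\norm{T_j}^2+\ip{TT^\top,M}.
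\]
By part (a) and $\mu\le\eta_\ell$,
\[
\E\ip{Y-UU^\top,M}\ge\omega_\ell^{-1}\Big(\ip{Z_\ell',M}-\eta_\ell\big(\Phi(k_0+k_\ell)-\Phi(k_0)\big)\Big).
\]
Finally $R(Y)\le R(P)+R(TT^\top)$, and part (c) bounds the last term by $O_q(\kappa)\,\omega_\ell^{-1/2-s}\eta_\ell^s\gamma^{-s}$. This is $O_q(\gamma^{-s}\kappa)$, because $\omega_\ell^{-1}\eta_\ell^s=2^{\ell+1}32^{-\ell/2}\le1$.

\smallskip
Averaging over the cases and using \eqref{eq:trunc},
\[
\E\rank Y\le r-k_0+\omega_0\cdot2k_0=r,\qquad\E\ip{Y,M}\ge F^*-\gamma\tr(P^\perp M).
\]
The distribution of $Y$ is explicit, and $\rank Y\le9r$ always. Apply Lemma~\ref{lem:complete} to each outcome. By \eqref{eq:rank} this adds only $O(\kappa)$ to $R$. Then apply Lemma~\ref{lem:mix}.
\end{proof}

Proposition~\ref{prop:extend} follows from Lemmas~\ref{lem:upper} and~\ref{lem:round}.

\section{Training-Time Robustness in Spectral Norm}

\begin{theorem}\label{thm:train}
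Let $\OPT$ be the optimal squared spectral error for an unknown matrix $A$. Suppose we are given $\delta$, $\gamma\in(0,1]$, and $\tA$ with $\norm{\tA_j-A_j}_q\le\delta$ for all $j$. Put $\Delta=\delta\kappa\sqrt m$ and $\mathcal E=\Delta\norm A/\sqrt\gamma+\Delta^2/\gamma$. In polynomial time one can find a projection $\hPi$ of rank at most $r$ with
\[
\norm\hPi_{q\to2}\le\sqrt{C_G(1+1/\gamma)}\,\kappa,\qquad\norm{A-\hPi A}^2\le(3+2\gamma)\OPT+128\,\mathcal E .
\]
\end{theorem}

For constant $\gamma$ and any $\eta\in(0,1)$, this gives $\norm{A-\hPi A}=O(\sqrt{\OPT}+\Delta/\eta)+\eta\norm A$. It thus implies the bound obtained by an inefficient algorithm in \cite[Appendix C.2]{ACCV}.

\begin{proof}
Minimize $\lambda$ over $X\in\X$ and $B\in\R^{n\times m}$, subject to
\[
\norm{B_j-\tA_j}_q\le\delta\quad\text{for all }j,\qquad B^\top B\preceq\tA^\top X\tA+\lambda I .
\]
By Schur complements, the last constraint is a linear matrix inequality. Take $P$ as in \eqref{eq:threshold}, and let $\hPi\preceq P$ project onto the top $\min\{r,\rank P\}$ left singular vectors of $P\tA$.

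Suppose that $0\preceq Y\preceq I$ and $R(Y)\le2\kappa/\sqrt\gamma$, and that each column of $B'$ is within $2\delta$ of the corresponding column of $A$ in $\ell_q$ norm. Then $\norm{Y^{1/2}(B'-A)}\le4\Delta/\sqrt\gamma$, and so
\begin{equation}\label{eq:transfer}
\norm{B'^\top YB'-A^\top YA}\le16\,\mathcal E .
\end{equation}
This applies to $B'\in\{B,\tA\}$ and to $Y\in\{\Pi^*,X,P,P-\hPi\}$, where $\Pi^*$ is optimal for $A$.

We have $A^\top A\preceq A^\top\Pi^*A+\OPT\cdot I$. By \eqref{eq:transfer}, the point $(X,B)=(\Pi^*,A)$ shows that $\lambda\le\OPT+16\mathcal E$. For the computed solution, $B^\top\Pi^*B\preceq B^\top B$, so
\[
A^\top A\preceq B^\top B+(\OPT+16\mathcal E)I\preceq A^\top XA+(2\,\OPT+48\mathcal E)I .
\]
Hence \eqref{eq:threshold} gives $\norm{A^\top P^\perp A}\le(1+\gamma)(2\,\OPT+48\mathcal E)$. By Weyl's inequality and \eqref{eq:transfer},
\[
\norm{\tA^\top(P-\hPi)\tA}=\sigma_{r+1}(P\tA)^2\le\sigma_{r+1}(A)^2+16\mathcal E\le\OPT+16\mathcal E .
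\]
Thus $\norm{A^\top(P-\hPi)A}\le\OPT+32\mathcal E$. Adding the two bounds proves the theorem.
\end{proof}

\section{Computational Lower Bounds}

SSEH \cite{RS} asserts that for every $\eta>0$ there is a $\delta>0$ for which it is NP-hard to distinguish graphs with a set of volume $\delta$ and expansion at most $\eta$ from graphs in which all sets of volume $\delta$ have expansion at least $1-\eta$. Throughout this section we assume SSEH and $\mathrm{P}\ne\mathrm{NP}$.

\begin{theorem}\label{thm:hardfrob}
There are absolute constants $C,\gamma_0>0$ such that, for all $q\in(2,\infty]$ and $\gamma\in(0,\gamma_0]$, Frobenius error has no $(\gamma,\beta)$-algorithm with $\beta\le\gamma^{-s}/\log^C(1/\gamma)$.
\end{theorem}

\begin{theorem}\label{thm:hardspec}
For all $q\in(2,\infty]$ and $\gamma\in(0,1/16]$, spectral error has no $(\gamma,\beta)$-algorithm with $\beta\le10^{-4}/\sqrt{4\gamma}$.
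\end{theorem}

\subsection{Hiding a Sparse Subspace}

For a weighted graph on $V$, let $G$ be its random walk operator and $\vol$ its stationary measure. Inner products of functions on $V$ are taken with respect to $\vol$.

\begin{fact}[{\cite[Theorem 3.5]{RST}}]\label{fact:RST}
Under SSEH there is an $\eps_0\in(0,1/4]$ such that, for all $\eps\in(0,\eps_0]$, integers $Q\ge2$ and $\zeta>0$, it is NP-hard to distinguish the following cases.

\textsc{Yes:} some $S\subseteq V$ has $\vol(S)=1/Q$ and $\ip{\one_S,G\one_S}\ge(1-2\eps)/Q$.

\textsc{No:} every $T\subseteq V$ has $\ip{\one_T,G\one_T}\le\vol(T)^{1+\eps/4}+\zeta$.
\end{fact}

The cited theorem has expansion $\eps+o(\eps)$ in the first case, and the Gaussian noise stability $\Gamma_{1-\eps/2}(\vol(T))$ in the second. We have used the standard bound $\Gamma_\rho(x)\le x^{2/(1+\rho)}$.

We write $P_U$ for the projection onto a subspace $U$, and $E_\I$ for the projection onto a set $\I$ of coordinates. Two observations will be used in both reductions.

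\paragraph{Robust projections are concentrated.}
Let $\Pi$ be a projection and $\xi>0$. Take $D\succeq\Pi$ from Fact~\ref{fact:groth}, and let $\I=\{i:D_{ii}>\xi\}$. Then
\begin{equation}\label{eq:conc}
|\I|\le(2R(\Pi)^2/\xi)^p,\qquad\norm{E_\I^\perp\Pi}^2\le\xi .
\end{equation}

\paragraph{Spread subspaces.}
There are $N'$ unbiased $4$-wise independent signs on an explicit uniform sample space of size $w=O(N'^2)$ \cite{ABI}. They give orthonormal vectors $h_1,\dots,h_{N'}\in\{\pm w^{-1/2}\}^w$, and every $z$ in their span has $\norm z_4^4\le3\norm z^4/w$. By Cauchy--Schwarz,
\begin{equation}\label{eq:spread}
\norm{E_\I z}^2\le\sqrt{3|\I|/w}\;\norm z^2\qquad\text{for all }\I\subseteq[w].
\end{equation}
Repeating every coordinate the same number of times preserves this bound, with $w$ replaced by the new length.

\begin{lemma}\label{lem:gap}
Fix $\eps\in(0,\eps_0]$, an even $t\ge2$, $\xi\in(0,1/2]$, an integer $Q\ge2$, and $\sigma>0$ with
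\begin{equation}\label{eq:params}
\sigma\le(\xi^3/8)^{8/\eps},\qquad\sigma^{(1+\eps/8)^t}\le\xi/(4Q).
\end{equation}
Put $\rho=(1-2\eps)^t$. From an instance of Fact~\ref{fact:RST} with a suitable constant $\zeta$, one can construct an integer $r$ and a subspace $U\subseteq\R^n$ with $\dim U\le4Qr$ such that the following hold.

\textsc{Yes:} there are orthonormal vectors $b_1,\dots,b_r$, supported on a common set of at most $2n/Q$ coordinates, such that the $P_Ub_j$ are mutually orthogonal. The numbers $\norm{P_Ub_j}^2$ have average at least $\rho$ and minimum at least $2\rho-1$.

\textsc{No:} every projection $\Pi$ with $\rank\Pi\le r$ and $R(\Pi)\le\sqrt{\xi/2}\,(\sigma\xi^2n/6)^s$ satisfies $\ip{\Pi,P_U}\le2(t+3)\xi r$. This remains true if further coordinates are appended to $\R^n$.
\end{lemma}

\begin{proof}
Put $\sigma_j=\sigma^{(1+\eps/8)^j}$ and $\zeta=\xi\sigma_t/2$. Let $N$ be the least multiple of $2Q$ with $N\ge4Q|V|/\xi$, and put $r=N/(2Q)$. Replace each vertex $v$ by $n_v=\lceil N\vol(v)\rceil$ copies. The total number $N'$ of copies lies in $[N,2N]$. Write $v'$ for a copy of $v$. Take the vectors $h_{u'}\in\R^w$ above, one for each copy, and put $n=N'w$. Define
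\[
a_{u'}=\sum_{v'}\sqrt{G^t(u,v)/n_v}\ \ e_{v'}\otimes h_{u'}\ \in\ \R^{N'}\otimes\R^w .
\]
These vectors are orthonormal. Let $U$ be their span, so that $\dim U=N'\le4Qr$.

\smallskip\noindent\emph{The \textsc{Yes} case.}
Since $t$ is even, Jensen's inequality for the spectral measure of $\one_S$ shows that $G^t(u,S)$ has $\vol$-average at least $\rho$ over $u\in S$. By Markov's inequality, it is at least $2\rho-1$ on a subset of $S$ of volume at least $1/(2Q)$. Among the copies of vertices in $S$, choose the $r$ with the largest values of $G^t(u,S)$. As $n_u\ge N\vol(u)$, these values have average at least $\rho$ and minimum at least $2\rho-1$.

For each chosen $u'$, restrict $a_{u'}$ to the blocks of the copies of $S$, and normalize to get $b_{u'}$. These vectors are orthonormal, and $P_Ub_{u'}=\sqrt{G^t(u,S)}\,a_{u'}$. Their common support has size at most $(N/Q+|V|)w\le2n/Q$.

\smallskip\noindent\emph{The \textsc{No} case.}
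Take $\I$ from \eqref{eq:conc}, so that $|\I|\le\sigma\xi^2n/6$. Let $f(v)$ be the fraction of the coordinates in the blocks of $v$ that belong to $\I$. Its $\vol$-average is at most $|\I|/(wN)\le\sigma\xi^2/3$. Hence $T_0=\{v:3f(v)>\xi^2\}$ has volume at most $\sigma$.

Define $T_{j+1}=\{u:G\one_{T_j}(u)>\xi\}$. We claim that $\vol(T_j)\le\sigma_j$ for $j\le t$. Given this for some $j<t$, Markov's inequality gives $\vol(T_j\cup T_{j+1})\le2\sigma_j/\xi$. Applying the \textsc{No} condition to this union,
\[
\xi\vol(T_{j+1})\le\ip{\one_{T_{j+1}},G\one_{T_j}}\le(2\sigma_j/\xi)^{1+\eps/4}+\zeta\le4\xi^{-2}\sigma_j^{1+\eps/4}+\zeta\le\xi\sigma_{j+1},
\]
where the last step uses \eqref{eq:params}. This proves the claim. Since $G\one_{T_j}\le\xi+\one_{T_{j+1}}$, we also have $G^t\one_{T_0}\le t\xi+\one_{T_t}$.

Let $z=\sum c_{u'}a_{u'}$ and $\psi=\min\{1,\sqrt{3f}\}\le\xi+\one_{T_0}$. Apply \eqref{eq:spread} in each block, and use the concavity of $\min\{1,\sqrt{3x}\}$ to average over the copies of each vertex. This gives
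\[
\norm{E_\I z}^2\le\sum_{u'}c_{u'}^2\,G^t\psi(u)\le\sum_{u'}c_{u'}^2\big((t+1)\xi+\one_{T_t}(u)\big).
\]
The set $T_t$ has at most $N\sigma_t+|V|\le\xi r$ copies. So the $r$ largest eigenvalues of $P_UE_\I P_U$, and hence those of $E_\I P_UE_\I$, sum to at most $(t+2)\xi r$. Using \eqref{eq:conc},
\[
\ip{\Pi,P_U}=\norm{P_U\Pi}_F^2\le2\norm{P_UE_\I\Pi}_F^2+2\norm{E_\I^\perp\Pi}_F^2\le2(t+2)\xi r+2\xi r .\qedhere
\]
\end{proof}

In both reductions below, the gap between the two cases is at least inverse polynomial. The entries of $A$ can therefore be rounded to rationals.

\subsection{Frobenius Norm Error}

\begin{proof}[Proof of Theorem~\ref{thm:hardfrob}]
Take $\eps=\eps_0$, and let $t$ be the least even integer with $(1+\eps/8)^t\ge2\log_2(1/\gamma)$. Put
\[
\rho=(1-2\eps)^t,\qquad\xi=\frac{\rho}{4(t+3)},\qquad\sigma=(\xi^3/8)^{8/\eps},\qquad Q=\Big\lfloor\frac{\rho}{10\gamma}\Big\rfloor .
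\]
Since $t=O(\log\log(1/\gamma))$, each of $\rho,\xi,\sigma$ is at least $\log^{-O(1)}(1/\gamma)$. For small $\gamma$ we have $Q\ge2$ and $\sigma^{(1+\eps/8)^t}\le\gamma^2\le\xi/(4Q)$, so Lemma~\ref{lem:gap} applies. Take $A=P_U$ and $\kappa=(2n/Q)^s$.

In the \textsc{Yes} case $\OPT\le\dim U-\rho r$. A $(\gamma,\beta)$-algorithm then returns a projection with error at most
\[
\dim U-\rho r+4\gamma Qr\le\dim U-0.6\rho r .
\]
In the \textsc{No} case its output has error at least $\dim U-0.5\rho r$, provided that $\beta\le\sqrt{\xi/2}\,(\sigma\xi^2Q/12)^s$. This bound is at least $\gamma^{-s}/\log^C(1/\gamma)$ for an absolute constant $C$. So such an algorithm would distinguish the two cases.
\end{proof}

\subsection{Spectral Norm Error}

\begin{proof}[Proof of Theorem~\ref{thm:hardspec}]
Put $\vartheta=4\gamma\le1/4$. Use Lemma~\ref{lem:gap} with $t=2$, $\xi=1/200$ and $\eps=\min\{\eps_0,\vartheta/16\}$. Then $2\rho-1\ge1-\vartheta/2$ and $2(t+3)\xi=1/20$. Choose a constant $L$ with $\sqrt{\xi/2}\,(L\xi^2/12)^s\ge4/\sqrt\vartheta$. Put $\sigma=L/Q$, where $Q$ is large enough for \eqref{eq:params} to hold. Let $n_0=2n/Q$ and $\kappa=4n_0^s$. The \textsc{No} conclusion then covers every $\Pi$ of rank at most $r$ with $R(\Pi)\le\kappa/\sqrt\vartheta$.

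Append $n'$ new coordinates, where $n'$ is a multiple of $w$ in $[n_0\vartheta^{-p},2n_0\vartheta^{-p}]$. This is possible because $w\le n_0$. On these coordinates, let $f_1,\dots,f_r$ be normalized repetitions of $h_1,\dots,h_r$, and let $U_0$ be their span. Take $A=M^{1/2}$, where
\[
M=(1-\vartheta)(I-P_U)+\vartheta P_{U_0}.
\]

\smallskip\noindent\emph{The \textsc{Yes} case.}
Let $\Pi$ project onto the span of the orthonormal vectors $\sqrt{1-4\vartheta}\,b_j+\sqrt{4\vartheta}\,f_j$. Then $R(\Pi)\le n_0^s+2\sqrt\vartheta\,n'^s\le\kappa$. Let $B$ be the span of the $b_j$, so that $\norm{P_BP_U^\perp}^2\le\vartheta/2$. Suppose that $\Pi x=0$, and write $x=x_0+y$ with $x_0\in U_0$ and $y\perp U_0$. Orthogonality to the spanning vectors gives
\[
4\vartheta\norm{x_0}^2\le\norm{P_By}^2\le2\norm{P_Uy}^2+\vartheta\norm y^2 .
\]
Therefore
\[
x^\top Mx=(1-\vartheta)\norm x^2+\vartheta\norm{x_0}^2-(1-\vartheta)\norm{P_Uy}^2\le(1-\tfrac34\vartheta)\norm x^2 .
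\]
Hence $(1+\gamma)\OPT\le1-\vartheta/2-3\vartheta^2/16$.

\smallskip\noindent\emph{The \textsc{No} case.}
Suppose that $\Pi$ has rank at most $r$, $R(\Pi)\le10^{-4}\kappa/\sqrt\vartheta$, and squared error at most $1-\vartheta/2$. Then the quadratic form of $H=M-(1-\vartheta/2)I$ is nonpositive on $\ker\Pi$. The eigenvalues of $H$ are $\vartheta/2$ on $U_0$, $-(1-\vartheta/2)$ on $U$, and $-\vartheta/2$ on the remaining space $Z$. So $\ker\Pi\cap U_0=\{0\}$, which forces $\rank\Pi=r$.

By Lemma~\ref{lem:gap}, some unit vector $v$ in the range of $\Pi$ has $\norm{P_Uv}^2\le1/20$. The set $\I$ in \eqref{eq:conc} has size at most $(6.4\cdot10^{-5})^pn_0\vartheta^{-p}\le6.4\cdot10^{-5}\,n'$. By \eqref{eq:conc} and \eqref{eq:spread},
\[
\norm{P_{U_0}v}\le\sqrt\xi+(3|\I|/n')^{1/4}<1/5 .
\]
Thus $\norm{P_Zv}^2\ge9/10$. The vector $x=H^{-1}v$ therefore satisfies
\[
x^\top Hx=v^\top H^{-1}v\le\tfrac2\vartheta\big(\norm{P_{U_0}v}^2-\norm{P_Zv}^2\big)<0 .
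\]
For every $y\in\ker\Pi$ we have $y^\top Hx=y^\top v=0$. It follows that $x\notin\ker\Pi$, and that $H$ is nonpositive on $\ker\Pi+\R x$. This space has codimension $r-1$, so it meets $U_0$ nontrivially, a contradiction.

So in the \textsc{No} case, an algorithm with $\beta\le10^{-4}/\sqrt\vartheta$ returns a projection with squared error above $1-\vartheta/2$. It would therefore distinguish the two cases.
\end{proof}

\end{document}
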